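\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[equation]{Observation}
\numberwithin{equation}{section}

\newcommand{\wo}[1]{\mathsf{#1}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lc}{\mathsf{c}}
\newcommand{\ld}{\mathsf{d}}

\title{Hardness Gaps for Circular Colouring Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $(p,q)$-mixing if any of its $(p,q)$-circular colourings can be turned into any other by recolouring one vertex at a time. Brewster and Moore proved that recognizing these graphs is co-NP-complete when $p=2q+1$. We show that mixing is hard for whole ranges of ratios $\frac pq$ at once.

For every $\varepsilon>0$, it is co-NP-complete to distinguish bipartite graphs that mix at every ratio in $(2,4)$ from those that mix at no ratio in $[2+\varepsilon,4)$. For every $K\geq4$, it is PSPACE-complete to distinguish bipartite graphs that mix at every ratio greater than $2$ from those that mix at no ratio in $[4,K]$, apart from intervals of length $\frac2K$ just above the even integers. The exceptions are unavoidable, as we prove that every bipartite graph mixes just above every even integer. In fact, the two results cover every set of ratios, below $4$ or from $4$ on, throughout which a bipartite graph can fail to mix. It follows that the circular mixing threshold of an $N$-vertex graph is PSPACE-hard to approximate within a factor linear in $N$.
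\end{abstract}

\maketitle

\textbf{Keywords:} circular colouring, mixing, reconfiguration, promise problem, inapproximability

\section{Introduction}

Colouring reconfiguration studies the graph whose vertices are the colourings of a graph $G$, two colourings being adjacent when they differ at one vertex. For $k$-colourings, finding a path between two given colourings takes polynomial time when $k=3$~\cite{CHJ11} and is PSPACE-complete when $k\geq4$~\cite{BC}. Brewster, McGuinness, Moore and Noel~\cite{BMMN} showed that for $(p,q)$-circular colourings the same change occurs at $\frac pq=4$.

The mixing problem asks whether this reconfiguration graph is connected. Cereceda, van den Heuvel and Johnson~\cite{CHJ09} proved that $3$-mixing is co-NP-complete. Brewster and Moore~\cite{BM} characterized $(p,q)$-mixing for $2<\frac pq<4$ and extended the hardness to $p=2q+1$. They conjectured that the problem is co-NP-complete for $2<\frac pq<4$ and PSPACE-complete for $\frac pq\geq4$. Bousquet~\cite{Bou} later proved that $k$-mixing is co-NP-hard for $k\geq4$, and Kim, Lee and Siggers~\cite{KLS} obtained co-NP-completeness for triangle-free reflexive targets containing a cycle.

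All of these statements concern one target at a time. They do not say whether one can locate, even roughly, the ratios at which a given graph mixes. This set can be complicated: there are bipartite graphs that are $k$-mixing for every $k\geq3$ except one prescribed value~\cite{CHJ08}. Brewster and Noel~\cite{BN} introduced the circular mixing number and the circular mixing threshold to measure it.

Here we show that no rough answer is available. For the ratios from $4$ on, a single reduction produces either a graph that mixes at every ratio, or a graph that mixes at no ratio of a prescribed set. The prescribed set may be any set for which a bipartite graph of the second kind exists at all, and we determine these sets. We prove a corresponding theorem within the range $2<\frac pq<4$. The conjecture of Brewster and Moore is the special case in which only one ratio is considered.

Section~\ref{sec:defn} gives the definitions, the precise statements, and the plan of the proofs.

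\section{Definitions and statements of results}\label{sec:defn}

Graphs are finite and simple. For $p\geq2q$, the \emph{circular clique} $G_{p,q}$ has vertex set $\mathbb Z_p$, and two vertices are adjacent when their circular distance is at least $q$. A \emph{$(p,q)$-colouring} is a homomorphism to $G_{p,q}$. A colouring \emph{reconfigures} to another if they are joined by a sequence of colourings in which one vertex changes at each step. A graph is \emph{$(p,q)$-mixing} if any two of its $(p,q)$-colourings reconfigure to each other.

The \emph{weight} of an oriented edge $xy$ under a colouring $f$ is $W(xy,f)=(f(y)-f(x))\bmod p$. The weight $W(C,f)$ of an oriented cycle is the sum of the weights of its edges, and $W(C,f)/p$ is its \emph{wind}.

\begin{thm}[Brewster and Moore~\cite{BM}]\label{thm:wind}
Let $2<\frac pq<4$. A graph is $(p,q)$-mixing if and only if every cycle $C$ has wind $\frac{|E(C)|}2$ under every $(p,q)$-colouring. In particular, $(p,q)$-mixing is in co-NP.
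\end{thm}

Let $S\subseteq(2,\infty)$. A graph is \emph{mixing throughout $S$} if it is $(p,q)$-mixing for all $p,q$ with $\frac pq\in S$. It is \emph{nowhere mixing on $S$} if it is $(p,q)$-mixing for no such $p,q$. Fractions need not be in lowest terms. For an integer $K\geq4$ put
\[
S_K=[4,K]\setminus\bigcup_{j\geq2}\Bigl(2j,\;2j+\frac2K\Bigr).
\]
Our two main results are the following.

\begin{thm}\label{thm:low}
Let $0<\varepsilon<2$. It is co-NP-complete to distinguish bipartite graphs that are mixing throughout $(2,4)$ from bipartite graphs that are nowhere mixing on $[2+\varepsilon,4)$.
\end{thm}

\begin{thm}\label{thm:high}
Let $K\geq4$. It is PSPACE-complete to distinguish bipartite graphs that are mixing throughout $(2,\infty)$ from bipartite graphs that are nowhere mixing on $S_K$. The running time of the reduction is also polynomial in $K$.
\end{thm}

Only hardness needs proof. Each promise problem is solved by testing one fixed pair $(p,q)$. This is in co-NP in the first case by Theorem~\ref{thm:wind}, and is always in PSPACE by Savitch's theorem.

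The omitted intervals are forced by our third result. It was shown in~\cite{BM} that a bipartite graph mixes at ratios arbitrarily close to $2$. Every even integer has this property.

\begin{thm}\label{thm:even}
Let $j\geq1$ and $N\geq2$. A bipartite graph with at most $N$ vertices on one side is mixing throughout $\bigl(2j,\frac{2jN}{N-1}\bigr)$.
\end{thm}

For $j\geq N$ this interval contains $(2j,2j+2]$, so the graph is also mixing throughout $(2N,\infty)$. Together with the graphs constructed for Theorems~\ref{thm:low} and~\ref{thm:high}, and their disjoint unions, this gives the following. It says that the sets in those theorems cannot be enlarged, other than by changing $\varepsilon$ and $K$.

\begin{cor}
Let $S$ be a set of rationals greater than $2$. Some bipartite graph is nowhere mixing on $S$ if and only if $S\subseteq[2+\varepsilon,4)\cup S_K$ for some $\varepsilon>0$ and some $K$.
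\end{cor}

Every ratio greater than $2$ lies in one of these sets, and at ratio $2$ only edgeless graphs mix. Thus the classification conjectured in~\cite{BM} follows.

\begin{cor}
Deciding $(p,q)$-mixing is in P if $\frac pq=2$, co-NP-complete if $2<\frac pq<4$, and PSPACE-complete if $\frac pq\geq4$.
\end{cor}

The \emph{circular mixing threshold} $\mathfrak M_c(G)$ of a bipartite graph is the infimum of those $r>2$ for which $G$ is mixing throughout $[r,\infty)$; see~\cite{BN}. By Theorem~\ref{thm:even} it is at most $|V(G)|$, so the next gap is optimal up to a constant factor.

\begin{cor}\label{cor:threshold}
It is PSPACE-hard to distinguish bipartite graphs with $\mathfrak M_c(G)=2$ from those with $\mathfrak M_c(G)\geq\frac13|V(G)|$.
\end{cor}

In Section~\ref{sec:even} we prove Theorem~\ref{thm:even}. In Section~\ref{sec:low} we prove Theorem~\ref{thm:low} by making the winds of cycles satisfy a system of linear equations that has short non-zero solutions only if a given formula is satisfiable.

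In Section~\ref{sec:high} we prove Theorem~\ref{thm:high}. We attach a network simulating a formula to a graph called the palette, which on its own mixes at every ratio. A few extra edges hold the palette in place until a designated variable becomes true. There are two difficulties. An arbitrary colouring, at an arbitrary ratio, need not resemble the intended one; we handle this by only copying colours from the palette. Also, a colouring at a nearby ratio has slack that might let a signal leak; we handle this by rounding.

\section{Mixing just above an even integer}\label{sec:even}

From now on $\frac pq>2$. Bipartite graphs come with sides $U$ and $V$, and homomorphisms between them preserve the sides.

For $n>w\geq2$, let $B_{n,w}$ have vertices $u_i\in U$ and $v_i\in V$ for $i\in\mathbb Z_n$. The \emph{window} of $v_k$ is $I_k=\{k+1,\dots,k+w-1\}$, and $u_iv_k$ is an edge if and only if $i\notin I_k$. Equivalently, the indices have integer representatives with $i\leq k\leq i+n-w$.

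Given a $(p,q)$-colouring $f$, the \emph{position} of $x\in U$ is $f(x)$, and the position of $y\in V$ is $f(y)-q$. Positions identify $(p,q)$-colourings with homomorphisms to $B_{p,2q}$.

A vertex $x$ is \emph{dominated} by another vertex $x'$ on its side if $N(x)\subseteq N(x')$. We call a bipartite graph \emph{dismantlable} if repeated deletion of dominated vertices reduces it to one edge. Let $f_0$ be the colouring that is $0$ on $U$ and $q$ on $V$. The following is standard; see~\cite{BN}.

\begin{obs}\label{obs:dismantle}
If a $(p,q)$-colouring $f$ of $G$ factors as $G\to D\to G_{p,q}$ with $D$ dismantlable, then $f$ reconfigures to $f_0$.
\end{obs}

\begin{proof}
When $x$ is deleted from $D$ in favour of $x'$, give the preimages of $x$ the colour of $x'$, one at a time. In the end each side is monochromatic. Since $p>2q$, the graph $K_2$ is $(p,q)$-mixing, and its recolourings can be followed in the same way.
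\end{proof}

The next lemma is in the spirit of the treatment of non-surjective circular colourings in~\cite{BH,BN}.

\begin{lem}\label{lem:hole}
Let $n=jw+d$ with $j,d\geq1$ and $w\geq 2$. Deleting $d$ consecutive vertices $v_i$ from $B_{n,w}$ leaves a dismantlable graph.
\end{lem}

\begin{proof}
We have $N(u_i)\setminus N(u_{i+1})=\{v_i\}$ and $N(v_i)\setminus N(v_{i+1})=\{u_{i+w}\}$. Assume that $v_{jw},\dots,v_{n-1}$ are missing. Then we can delete $u_{jw},\dots,u_{n-1}$ in this order.

Next perform rounds $t=0,\dots,w-2$. In round $t$, for $s=j-1,\dots,0$ in turn, put $i=sw+t$ and delete $v_i$ and then $u_i$. Both $v_{i+1}$ and $u_{i+1}$ are still present, so it suffices to check that $u_{i+w}$ is already gone. If $s<j-1$, it has just been deleted. If $s=j-1$, it was deleted at the start when $t<d$, and in round $t-d$ otherwise.

The remaining indices are $w-1,2w-1,\dots,jw-1$, and none lies in $I_{jw-1}$. So $v_{jw-1}$ dominates the other vertices of $V$. Deleting them leaves a star, which is dismantlable.
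\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Assume $|V|\leq N$ and put $d=p-2qj$. The bounds on $\frac pq$ say that $d\geq1$ and $Nd<p$. Hence in any $(p,q)$-colouring some $d$ consecutive positions are not used on $V$. The colouring factors through a dismantlable subgraph of $B_{p,2q}$ by Lemma~\ref{lem:hole}, so it reconfigures to $f_0$.
\end{proof}

\section{A gap for $2<\frac pq<4$ by cycle winds}\label{sec:low}

We use the hardness of approximating the shortest lattice vector in the maximum norm, which is due to Dinur~\cite{Din}. Brady, Guth and Manin~\cite{BGM} applied her theorem in a similar spirit to Lipschitz maps to spheres.

We need only a constant factor, but with equations of a special shape, so we include a proof. It uses Dinur's integer combinations of local assignments. The stabilization step resembles the flat extensions of~\cite{CF} and the combinatorial gap theorem of~\cite{BK}.

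\begin{lem}\label{lem:lattice}
Fix an integer $\gamma\geq1$. From a $3$-CNF formula one can compute in polynomial time a system of equations of the form $x+y=z$ with the following properties. If the formula is satisfiable, the system has a non-zero solution in $\{0,1\}$. Otherwise it has no non-zero integer solution with entries in $[-\gamma,\gamma]$.
\end{lem}

\begin{proof}
For each set $T$ of at most $8\gamma$ variables, let $\Omega_T$ be the set of assignments to $T$ satisfying all clauses whose variables lie in $T$. Take an unknown $x_{T,E}$ for every $E\subseteq\Omega_T$. For disjoint $E,E'\subseteq\Omega_T$ impose
\[
x_{T,E}+x_{T,E'}=x_{T,E\cup E'},
\]
which forces $x_{T,\emptyset}=0$. For $T\subseteq T'$ and $a\in\Omega_T$ impose $x_{T,\{a\}}+x_{T,\emptyset}=x_{T',E}$, where $E$ is the set of extensions of $a$ in $\Omega_{T'}$. A satisfying assignment $\alpha$ gives a non-zero solution: put $x_{T,E}=1$ if $\alpha|_T\in E$, and $x_{T,E}=0$ otherwise.

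Conversely, take a non-zero integer solution bounded by $\gamma$, and let $\Sigma_T=\{a:x_{T,\{a\}}\neq0\}$. The positive values $x_{T,\{a\}}$ sum to at most $\gamma$, and the negative ones to at least $-\gamma$. So $|\Sigma_T|\leq2\gamma$. Also, for $T\subseteq T'$, each member of $\Sigma_T$ extends to a member of $\Sigma_{T'}$.

Some $\Sigma_{T_1}$ contains an assignment $a_1$. Choose $T\subseteq T_1$ with $|T|<2\gamma$ on which $a_1$ differs from every other member of $\Sigma_{T_1}$. Then $a_1|_T\in\Sigma_T$. While some clause has a variable set $Q$ with $|\Sigma_{T\cup Q}|>|\Sigma_T|$, replace $T$ by $T\cup Q$. This happens at most $2\gamma-1$ times, so all sets considered have size at most $8\gamma$.

Fix $a\in\Sigma_T$ for the final $T$. By counting, $a$ has exactly one extension in $\Sigma_{T\cup Q}$ for each clause with variable set $Q$. For $y\in Q$, it follows that $a$ has exactly one extension in $\Sigma_{T\cup\{y\}}$, and that the two extensions agree. This assigns to $y$ a value independent of the clause, and these values satisfy the formula.
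\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Choose an even $L\geq6$ with $\frac{2L}{L-2}\leq2+\varepsilon$, and apply Lemma~\ref{lem:lattice} with $\gamma=L$. For each unknown $x$ take an oriented cycle $Z_x$ of length $L$. These cycles share one vertex $o$ and are otherwise disjoint.

For each equation $x+y=z$, let $(\omega_i^0)_{i\in\mathbb Z_{3L}}$ be the closed walk from $o$ that follows $Z_x$, then $Z_y$, and then $Z_z$ backwards. Attach a \emph{disc} to this walk as follows. For $1\leq t\leq L$ add vertices $\omega_i^t$ and edges $\omega_i^t\omega_{i+1}^t$ and $\omega_i^{t-1}\omega_i^t$. Then add an apex adjacent to $\omega_i^L$ for all even $i$. The resulting graph $G$ is bipartite. With its boundary vertices regarded as distinct, each disc is a plane graph whose inner faces are $4$-cycles.

Suppose the formula is unsatisfiable, and let $f$ be a $(p,q)$-colouring with $2<\frac pq<4$. For an oriented edge $e$ put $\delta(e)=W(e,f)-\frac p2$. Then $\delta$ changes sign when $e$ is reversed, and $|\delta(e)|\leq\frac p2-q<\frac p4$. Its sum over any closed walk is a multiple of $p$, as the walk has even length. So its sum over a closed walk of length $4$ is zero, and hence $\delta$ is the difference of a potential on each disc.

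It follows that the integers $\delta(Z_x)/p$ solve the system. They have absolute value less than $\frac L4$, so they all vanish. Thus $\delta$ is the difference of a potential on the union of the cycles $Z_x$, and this potential extends over each disc. Every cycle $C$ therefore has wind $\frac{|E(C)|}2$, and $G$ is $(p,q)$-mixing by Theorem~\ref{thm:wind}.

Now suppose the system has a non-zero solution in $\{0,1\}$. We map $G$ to the cycle $C_L$ on $\mathbb Z_L$. Send the $i$th vertex of $Z_x$ to $i$ if $x=1$, and to $i\bmod2$ if $x=0$. The boundary of a disc then lifts to a closed walk $(h_i^0)$ in the path $0,1,\dots,L+1$, starting at $0$. Put $h_i^t=|h_i^{t-1}-1|$, send $\omega_i^t$ to $h_i^t\bmod L$, and send the apex to $1$. Since $h_i^L=i\bmod2$, this is a homomorphism. It maps some $Z_x$ isomorphically to $C_L$.

If $2+\varepsilon\leq\frac pq<4$, then $Lq\leq(\frac L2-1)p\leq L(p-q)$. So there are $L$ integers in $[q,p-q]$ with sum $(\frac L2-1)p$. Using them as weights gives a colouring of $C_L$ with wind $\frac L2-1$. By composition and Theorem~\ref{thm:wind}, $G$ is not $(p,q)$-mixing.
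\end{proof}

\section{A gap for $\frac pq\geq4$}\label{sec:high}

\subsection{A problem on formulas}

A \emph{solution} of a formula is a satisfying assignment, and two solutions are adjacent if they differ in one variable. Gopalan, Kolaitis, Maneva and Papadimitriou~\cite{GKMP} proved that it is PSPACE-complete to decide whether the graph of solutions of a $3$-CNF formula is connected. (An empty graph counts as connected.)

We need a version that also deals with assignments that are not solutions. Flipping a variable is \emph{safe} if no satisfied clause becomes unsatisfied. Clauses may repeat a literal, but never contain a literal and its negation.

\begin{lem}\label{lem:formula}
For a formula $\Phi$ with three literals in each clause and a designated variable $R$, it is PSPACE-hard to distinguish the following cases.
\begin{enumerate}
\item[(Y)] Every assignment leads to a solution with $R$ true by safe flips, none of which makes $R$ false.
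\item[(N)] The graph of solutions has a component $\mathcal K$ on which $R$ is always false.
\end{enumerate}
\end{lem}

\begin{proof}
Take two copies of a $3$-CNF formula $\psi$, on variables $x=(x_i)$ and $y=(y_i)$. Add variables $R$ and $e$, and a variable $t_\kappa$ for each clause $\kappa$ of either copy. For all $\kappa$, all literals $\lambda$ of $\kappa$, and all $i$, take the clauses
\[
R\vee\kappa,\qquad R\vee\neg t_\kappa\vee\neg\lambda,\qquad R\vee\neg e\vee x_i\vee\neg y_i,\qquad R\vee\neg e\vee\neg x_i\vee y_i.
\]
Finally take the clause $\neg R\vee e\vee\bigvee_\kappa t_\kappa$.

If $\psi$ is disconnected, let $x$ and $y$ lie in different components and make the new variables false. While $R$ is false, $x$ and $y$ stay in their components, so $e$ and all $t_\kappa$ stay false. The last clause then prevents $R$ from being flipped. Hence (N) holds.

Suppose $\psi$ is connected. If $R$ is false, first make $e$ and all $t_\kappa$ false. If some $\kappa$ is unsatisfied, make $t_\kappa$ true. Otherwise move $x$ to $y$ through solutions of $\psi$ and make $e$ true. In either case now make $R$ true. Once $R$ is true, making $e$ true gives a solution. All these flips are safe, so (Y) holds.

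It remains to adjust the lengths. Pad short clauses by repetition, and replace each $\lambda_1\vee\dots\vee\lambda_m$ with $m>3$ by
\[
\lambda_1\vee z_1,\qquad \neg z_1\vee\lambda_2\vee z_2,\qquad\dots,\qquad\neg z_{m-1}\vee\lambda_m,
\]
with new variables $z_i$, padding again. Solutions extend and restrict, so (N) is preserved. If $\lambda_i$ is true, we can safely make $z_i,\dots,z_{m-1}$ false and $z_{i-1},\dots,z_1$ true, in these orders. The new clauses then hold regardless of the other $\lambda$'s. Doing this for the affected clauses before each old flip, and for all clauses at the end, preserves (Y).
\end{proof}

\subsection{The construction}

We build a graph $G=G(\Phi,n,w)$ for each pair $(n,w)$ of one of three types:
\[
\text{I: } (n,w)=(4,2);\qquad \text{II: } w=2,\ n\geq5;\qquad \text{III: } w\geq3,\ n=jw+1,\ j\geq2.
\]
We label eight vertices of $B_{n,w}$ with the \emph{letters} $\la,\lb,\lc,\ld$:
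\[
(u_\la,u_\lb,u_\lc,u_\ld)=(u_0,u_1,u_w,u_{w+1}),\qquad (v_\la,v_\lb,v_\lc,v_\ld)=(v_{1-w},v_0,v_1,v_w).
\]
For letters $X$ and $Y$, the vertices $u_X$ and $v_Y$ are adjacent exactly when $X\neq Y$.

\smallskip\noindent\textbf{The palette.}
We define a graph $P$ and a homomorphism $\chi:P\to B_{n,w}$ fixing the vertices that $P$ shares with $B_{n,w}$.

In types II and III, delete $v_{w+1}$ from $B_{n,w}$. For $X\in\{\lb,\lc\}$ add a vertex $\ell_X$ adjacent to the common neighbours of $v_{w+1}$ and $v_X$, and put $\chi(\ell_X)=v_{w+1}$.

In type I, delete $v_\la$. For $Z\in\{\lb,\lc,\ld\}$ add a vertex $\ell_Z$ adjacent to the common neighbours of $v_\la$ and $v_Z$, and put $\chi(\ell_Z)=v_\la$. For each ordering $(X,Y,Z)$ of $\{\lb,\lc,\ld\}$ add a vertex $\beta_{YZ}$ adjacent to $v_X$, $\ell_X$ and $\ell_Z$, and put $\chi(\beta_{YZ})=u_Z$.

\begin{obs}\label{obs:palette}
The palette $P$ is dismantlable.
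\end{obs}

\begin{proof}
Each $\beta_{YZ}$ is dominated by $u_Y$. After deleting these, each $\ell_Z$ is dominated by $v_Z$. What remains is $B_{n,w}$ with one vertex of $V$ deleted. If $w=2$, some vertex of $U$ is adjacent to all remaining vertices of $V$, and we are done. Otherwise apply Lemma~\ref{lem:hole}.
\end{proof}

\noindent\textbf{Wires.}
Our wires are a form of the forbidding paths of Bonsma and Cereceda~\cite{BC}. Let $X_0\dots X_m$ be a word in which any three consecutive letters are distinct. Its \emph{wire} is a path $z_1\dots z_m$ with $z_1\in U$, where $z_i$ has \emph{left letter} $X_{i-1}$ and \emph{right letter} $X_i$. We put a dot after every second letter, so the vertices in $V$ are the pairs that straddle a dot. We use the following words.
\[
\begin{array}{l|lll}
&\text{type I}&\text{type II}&\text{type III}\\ \hline
\text{variable}&\wo{ca.bc.db.cd.ba.cb.ac}&\wo{ca.bd.ca.db.cd.ba.db.ac}&\wo{ca.bd.cb.dc.ba.cb.ac}\\
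\lb\text{-arm}&\wo{ac.bd.ab}&\wo{ac.bd.ab}&\wo{ac.db.ad.bc.ab}\\
\lc\text{-arm}&\wo{ac}&\wo{ac}&\wo{ac}\\
\ld\text{-arm}&\wo{ac.db.ad}&\wo{ac.db.ad}&\wo{ac.db.ad}
\end{array}
\]

The two letters of $z_i$ name two vertices of $P$, its \emph{left} and \emph{right states}. The state with letter $X$ is $u_X$ if $z_i\in U$, and $v_X$ if $z_i\in V$. There is one exception, since $v_\la$ is missing in type I. There, every vertex of $V$ with letter $\la$ occurs in a pattern $Y\la.XY$ or $YX.\la Y$. Its state with letter $\la$ is $\ell_Z$, where $Z$ is the fourth letter.

\smallskip\noindent\textbf{The graph.}
Start with $P$ and make the following additions. The new vertices, with the edges among them, form the \emph{network}.
\begin{enumerate}
\item For each variable $x$ add a variable wire. Its last vertex is the \emph{terminal} of the literal $x$, and its first vertex is the terminal of $\neg x$. Both have states $u_\la$ and $u_\lc$.
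\item For each clause add a \emph{centre} in $V$, with states $v_\lb,v_\lc,v_\ld$. Assign the letters $\lb,\lc,\ld$ to its three literals. For the literal with letter $X$ add an $X$-arm. Identify the first vertex of the arm with the terminal of the literal, and join the last vertex to the centre.
\item Add \emph{pin wires}, each with its first vertex identified with the terminal of $R$. The last vertex of each is joined to $P$ by one \emph{pin edge}.
\begin{itemize}
\item In types II and III, use the word of the $\lb$-arm, pinned to $\ell_\lb$, and the word $\wo{ac}$, pinned to $\ell_\lc$.
\item In type I, use $\wo{ac.d}$, $\wo{ac.db.c}$, $\wo{ac.db.cd.b}$, $\wo{ac.b}$, $\wo{ac.bd.c}$ and $\wo{ac.bd.cb.d}$. The word ending in $X.Y$ is pinned to $\beta_{YZ}$, where $\{X,Y,Z\}=\{\lb,\lc,\ld\}$.
\end{itemize}
\item Join each network vertex to every vertex of $P$ that is adjacent in $P$ to all of its states.
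\end{enumerate}

The following properties can be read from the construction. Here pairs of letters are unordered.
\begin{enumerate}
\item[(P1)] For each network edge $xy$, exactly one pair consisting of a state of $x$ and a state of $y$ is non-adjacent in $P$. We call it the \emph{conflict} of $xy$. It consists of the two states with the common letter.
\item[(P2)] If the last vertex $z$ of a pin wire is pinned to $y$, then the left state of $z$ is adjacent to $y$ in $P$. The image under $\chi$ of the right state of $z$ is adjacent to $\chi(y)$.
\item[(P3)] Each variable wire has vertices in $V$ with letters $\wo{bc}$, $\wo{bd}$ and $\wo{cd}$. There is exactly one with letters $\wo{bd}$, called the \emph{marker}.
\item[(P4)] In type II no vertex of $U$ has letters $\wo{bc}$. In type III no vertex of $V$ has letters $\wo{ad}$.
\item[(P5)] In types II and III, let $x\in U$ have letters $\wo{ab}$, $\wo{bc}$ or $\wo{cd}$. Then all but at most one of its network neighbours are wire vertices with letters $\wo{ac}$, $\wo{bd}$ or $\wo{ad}$.
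\end{enumerate}

Let $\alpha$ be a solution of $\Phi$, and choose a true literal in each clause. Define $\rho_\alpha:V(G)\to V(P)$ to be the identity on $P$ and as follows on the network.
\begin{itemize}
\item The wire of a true variable goes to its left states, and that of a false variable to its right states. So the terminal of a true literal goes to $u_\la$, and that of a false literal to $u_\lc$.
\item In each clause, the chosen arm goes to its left states. If it is the $X$-arm, the centre goes to $v_X$. The other arms, apart from their terminals, go to their right states.
\item The pin wires go to their left states if $R$ is true, and to their right states otherwise.
\end{itemize}
No conflict occurs, so $\rho_\alpha$ preserves all edges except possibly the pin edges. By (P2), $\rho_\alpha:G\to P$ is a homomorphism if $R$ is true, and $\chi\circ\rho_\alpha:G\to B_{n,w}$ is a homomorphism if $R$ is false.

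\subsection{Mixing at every ratio}

\begin{lem}\label{lem:yes}
If $\Phi$ satisfies (Y), then $G$ is mixing throughout $(2,\infty)$.
\end{lem}

\begin{proof}
We reconfigure an arbitrary $(p,q)$-colouring $f$ to $f_0$. The palette is not recoloured until the end. Say that a network vertex $x$ \emph{rests at} its state $s$ if $f(x)=f(s)$.

We can move $x$ to $s$, that is, recolour it with $f(s)$, under one condition: $f(s)$ must be adjacent to $f(y)$ for each network edge $xy$ whose conflict contains $s$. Indeed, every other neighbour of $x$ is adjacent to $s$ in $G$, by (P1) and step (4) of the construction. A vertex on a pin edge will only be moved to its left state, so pin edges cause no difficulty by (P2). Note that the condition on $y$ holds whenever $y$ rests at a state outside the conflict.

Consider a wire $z_1\dots z_m$. Suppose $f(z_i)$ is adjacent to the colour of the left state of $z_{i+1}$, as happens when $z_i$ rests at its own left state. Then $z_{i+1},\dots,z_m$ can be moved in turn to their left states. We call this \emph{pushing forward}. Symmetrically, \emph{pushing backward} moves vertices to their right states; on an arm we stop before the terminal. Call a literal \emph{supported} if its terminal rests at $u_\la$.

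\smallskip\noindent\textbf{Step 1: reading an assignment.}
In a variable wire choose vertices $y_{\wo{bc}},y_{\wo{bd}},y_{\wo{cd}}$ as in (P3). We claim that for one of them, say $y_{XY}$, the colour $f(y_{XY})$ is adjacent to $f(u_X)$ or to $f(u_Y)$.

Suppose not. The non-neighbours of a colour form an arc of $\mathbb Z_p$. The arc of $f(y_{XY})$ contains $f(u_X)$ and $f(u_Y)$. It contains neither $f(u_\la)$ nor $f(u_Z)$, where $Z$ is the fourth letter, because $y_{XY}$ is adjacent to $u_\la$ and $u_Z$. Cut the circle at $f(u_\la)$. We obtain three points on a line such that any two lie in an interval missing the third. This is impossible for the two outer points, which proves the claim.

We can therefore push forward or backward from $y_{XY}$ to an end of the wire, making one of its two literals supported. Doing this for each variable gives an assignment in which every true literal is supported.

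\smallskip\noindent\textbf{Step 2: settling a clause.}
Suppose the literal with letter $X$ in some clause is supported. Push forward along its arm, move the centre to $v_X$, and push backward along the other two arms. No terminal is recoloured. On each of those two arms the neighbour of the terminal, which may be the centre, now rests at a state other than $v_\lc$.

\smallskip\noindent\textbf{Step 3: performing a safe flip.}
Suppose a safe flip makes a literal $\lambda\neq R$ false. Each clause containing $\lambda$ has a true literal on another variable, and we settle the clause using that literal. No pin wire starts at the terminal of $\lambda$, so this terminal can now be moved to $u_\lc$. Pushing away from it along the variable wire makes $\neg\lambda$ supported. Thus every true literal is again supported.

\smallskip\noindent\textbf{Step 4: releasing the palette.}
By (Y) and Step 3 we reach a solution $\alpha$ with $R$ true. Settle every clause using a true literal. Move the terminal of each false literal to $u_\lc$, and push away from it along its variable wire. Then push forward along the pin wires. Now $f=f|_P\circ\rho_\alpha$, and $\rho_\alpha:G\to P$ is a homomorphism. By Observations~\ref{obs:palette} and~\ref{obs:dismantle}, $f$ reconfigures to $f_0$.
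\end{proof}

\subsection{Homomorphisms that extend $\chi$}

Define the \emph{range} of a vertex $z$ of $G$ to be the set of vertices of $B_{n,w}$ adjacent to $\chi(y)$ for every neighbour $y\in V(P)$ of $z$, ignoring pin edges.

\begin{obs}\label{obs:range}
In types II and III the ranges are as follows.
\begin{enumerate}[(a)]
\item The range of $\ell_X$ is $\{v_{w+1},v_X\}$. The range of any other palette vertex consists of that vertex alone.
\item The range of a centre is $\{v_0,\dots,v_w\}$.
\item The range of a wire vertex is its pair of states, with three exceptions. It is $\{u_1,\dots,u_w\}$ for letters $\wo{bc}$ in $U$. It is $\{v_{1-w},\dots,v_0\}$ for letters $\wo{ab}$ in $V$, and $\{v_1,\dots,v_w\}$ for letters $\wo{cd}$ in $V$.
\end{enumerate}
\end{obs}

\begin{proof}
For a vertex of $V$, the range consists of those $v_k$ whose window lies in the union of the windows that define the vertex. For example, these are $I_{w+1}$ and the window of $v_X$ in the case of $\ell_X$. The stated sets follow from $n\geq2w+1$ and (P4).

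For a vertex of $U$, let $J$ be the set of indices of its states, or its own index if it lies in $P$. Suppose first that the images of its palette neighbours include all common neighbours of $\{u_i:i\in J\}$ in $B_{n,w}$. Then each run of at least $w-1$ indices outside $J$ is excluded from the range, and shorter runs are not. This gives the stated sets.

The only common neighbour that can be missing is $v_{w+1}$. It is supplied by $\ell_\lb$ or $\ell_\lc$ unless $J$ meets both $I_0$ and $I_1$. In that case $J\subseteq\{1,\dots,w\}$, and $w\geq3$ by (P4). Then $v_w$ and $v_{w+2}$ are common neighbours, and $I_{w+1}\subseteq I_w\cup I_{w+2}$. So the range is unchanged.
\end{proof}

In type I, every wire vertex has palette neighbours whose images carry the two letters that it lacks. Its range is therefore the image of its pair of states. The range of a centre is $\{v_\lb,v_\lc,v_\ld\}$.

Let $g:G\to B_{n,w}$ extend $\chi$. In every type, $g$ maps each marker to one of its two states. Declare a variable true if this is the left state, and call the resulting assignment $\alpha_g$.

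\begin{lem}\label{lem:exact}
The assignment $\alpha_g$ is a solution of $\Phi$. If it makes $R$ false, then $g$ maps the last vertex of each pin wire to its right state.
\end{lem}

\begin{proof}
Let $z$ be a wire vertex with letters $X$ and $Y$. If a neighbour of $z$ is mapped to the vertex with letter $X$, then $z$ is mapped to the vertex with letter $Y$. This is clear when the range of $z$ has two elements. In each exceptional case of Observation~\ref{obs:range}(c), the neighbour excludes all of the range except the required end.

Starting from the marker, this forces the terminal of every false literal to $u_\lc$. It then forces every arm or pin wire starting at that terminal to its right states. If all three literals of a clause were false, its centre would have neighbours mapped to $u_1$, $u_w$ and $u_{w+1}$. But every vertex in the range of a centre has $1$, $w$ or $w+1$ in its window.
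\end{proof}

\begin{lem}\label{lem:noeven}
If $\Phi$ satisfies (N) and $n\geq4$ is even, then $G(\Phi,n,2)$ is nowhere mixing on $\{n\}$.
\end{lem}

\begin{proof}
Identify $n$-colourings with homomorphisms to $B_{n,2}$. Consider the homomorphisms $g$ that extend $\chi$ and have $\alpha_g\in\mathcal K$. These include $\chi\circ\rho_\alpha$ for $\alpha\in\mathcal K$, but not $f_0$. We show that this set is closed under recolouring a vertex.

No palette vertex can be recoloured. In type II this follows from Observation~\ref{obs:range}(a), since the vertex pinned to $\ell_X$ is mapped to $u_X$. In type I, the neighbours of $\beta_{YZ}$ have letters $X$ and $\la$, and also $Y$ through its pin edge. Every other palette vertex already sees three letters in $P$. Recolouring a network vertex changes at most one variable, so $\alpha_g$ stays in $\mathcal K$ by Lemma~\ref{lem:exact}. Hence $G$ is not $n$-mixing.

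Finally, $z\mapsto\lfloor z/q\rfloor$ is a homomorphism $G_{nq,q}\to K_n$ with right inverse $z\mapsto qz$. So an $(nq,q)$-mixing graph is $n$-mixing.
\end{proof}

\subsection{Failing to mix on an interval}

In this subsection $n=jw+1$ with $j,w\geq2$, so the type is II or III. We assume
\begin{equation}\label{eq:interval}
\frac{2n}w=2j+\frac2w\leq\frac pq<2j+\frac2{w-1}.
\end{equation}
We represent positions by integers. For an edge $xy$ with $x\in U$, the positions $\xi$ of $x$ and $\eta$ of $y$ can be chosen so that $\xi\leq\eta\leq\xi+p-2q$. Equivalently, no representative of $\xi$ lies strictly between $\eta$ and $\eta+2q$.

An integer sequence $(s_i)_{i\in\mathbb Z}$ is \emph{regular} if $s_{i+n}=s_i+p$ and $s_{i+w}\geq s_i+2q$ for all $i$. For such a sequence put $s_i^t=s_{i-tw}+2qt$. This does not increase with $t$. The integer $m=j(w-1)+1$ is at least $3$ and satisfies $mw=n(w-1)+1$. By the upper bound in~\eqref{eq:interval},
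\[
s_i^m=s_{i-1}-(w-1)p+2qm>s_{i-1}.
\]
Hence $s_{i-1}<s_i^t\leq s_i$ for $0\leq t\leq3$.

For these $t$, let $r_t(z)$ be the index $i$ with $s_i^t\leq z<s_{i+1}^t$. Each $r_t$ is non-decreasing, with $r_t(s_i)=i$ and $r_t(z+p)=r_t(z)+n$. For $t\leq2$ we have
\[
r_t(z)\leq r_{t+1}(z)\leq r_t(z)+1\qquad\text{and}\qquad r_{t+1}(z+2q)=r_t(z)+w,
\]
the latter because $s_{i+w}^{t+1}=s_i^t+2q$. Therefore $\xi\leq\eta\leq\xi+p-2q$ implies
\begin{equation}\label{eq:round}
r_t(\xi)\leq r_t(\eta)\leq r_{t+1}(\xi)+n-w\qquad(t=0,1,2).
\end{equation}

Consider a colouring of $G$ in which each palette vertex $u_i$ has position $s_i$. Let $y\in V$ have position $\eta$. We say $y$ is \emph{sharp with value $k$} if $r_0(\eta)=r_1(\eta)=r_2(\eta)=k$. We say $y$ \emph{lies in gap $k$} if $s_k\leq\eta\leq s_{k+w}-2q$. Both notions refer to a suitable representative $\eta$. We need three facts.
\begin{enumerate}
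\item[(F1)] The vertices $v_{r_t(\eta)}$, for $t=0,1,2$, lie in the range of $y$. So $y$ is sharp if its range contains no two consecutive vertices.
\item[(F2)] If $y$ lies in gap $k$, it is sharp with value $k$. The converse holds if $y$ is adjacent to $u_{k+w}$.
\item[(F3)] If $y$ is sharp with value $k$ and has a neighbour at position $\xi$, then both $u_{r_1(\xi)}$ and $u_{r_2(\xi)}$ are adjacent to $v_k$.
\end{enumerate}
Fact (F1) is~\eqref{eq:round} applied with $\xi=s_i$. The first part of (F2) holds because $k\leq r_0(\eta)\leq r_2(\eta)=r_3(\eta+2q)-w\leq k$. For the converse, $s_k\leq\eta<s_{k+1}\leq s_{k+w}$, and adjacency gives $\eta+2q\leq s_{k+w}$. Fact (F3) is~\eqref{eq:round} with $t=0$ and $t=2$.

Call a colouring \emph{regular} if the positions of the $u_i$ form a regular sequence, and each palette vertex $y$ with $\chi(y)=v_k$ lies in gap $k$.

\begin{lem}\label{lem:round}
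For each regular colouring there is a homomorphism $g:G\to B_{n,w}$ extending $\chi$ with the following properties. A vertex of $V$ at position $\eta$ is mapped to $v_{r_1(\eta)}$. A vertex of $U$ at position $\xi$ is mapped to $u_{r_1(\xi)}$ or $u_{r_2(\xi)}$.
\end{lem}

\begin{proof}
This prescribes $g$ on $V$ and on the palette, where it agrees with $\chi$ by (F2). Edges at the vertices $u_i$ are preserved by (F1). The vertices of $V$ in the palette are sharp. So are the wire vertices of $V$ with letters $\wo{ac}$, $\wo{bd}$ or $\wo{ad}$, by (F1) and Observation~\ref{obs:range}.

Let $x\in U$ be a network vertex at position $\xi$, and call $u_{r_1(\xi)}$ and $u_{r_2(\xi)}$ its candidates. They are equal or consecutive. By (F3), both are adjacent to $g(y)$ for every sharp neighbour $y$, so both lie in the range of $x$. For an arbitrary neighbour $y$, inequality~\eqref{eq:round} with $t=1$ shows that at least one candidate is adjacent to $g(y)$.

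If $x$ has letters $\wo{ac}$, $\wo{bd}$ or $\wo{ad}$, its range has no two consecutive vertices. The candidates then coincide, and all edges at $x$ are preserved. Otherwise $x$ has at most one neighbour that is not sharp, by (P5), and we choose a candidate to suit that neighbour.
\end{proof}

A marker is sharp with value $0$ or $w$, and it is adjacent to $u_0$, $u_w$ and $u_{2w}$. By (F2) it lies in gap $0$ or gap $w$. Thus a regular colouring determines the assignment $\alpha_g$, which is a solution by Lemma~\ref{lem:exact}.

\begin{lem}\label{lem:nointerval}
If $\Phi$ satisfies (N), then $G(\Phi,jw+1,w)$ is nowhere mixing on $\bigl[2j+\frac2w,\,2j+\frac2{w-1}\bigr)$.
\end{lem}

\begin{proof}
Call a colouring \emph{good} if it is regular and its assignment lies in $\mathcal K$. The colouring $f_0$ is not good, since $u_0$ and $u_1$ have different colours in a regular colouring.

Good colourings exist. By the lower bound in~\eqref{eq:interval}, the sequence $s_i=\lfloor ip/n\rfloor$ is regular. Take $\alpha\in\mathcal K$, and give position $s_i$ to each vertex that $\chi\circ\rho_\alpha$ maps to $u_i$ or $v_i$. If $i\leq k\leq i+n-w$, then $s_i\leq s_k\leq s_i+p-2q$. So this is a colouring, and it is good.

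It remains to show that recolouring one vertex $z$ of a good colouring gives a good colouring. Let $g$ be obtained from the old colouring by Lemma~\ref{lem:round}.

\smallskip\noindent\textbf{Case 1: $z$ is in the network.}
The colouring stays regular. Its assignment is still a solution and changes in at most one variable, so it stays in $\mathcal K$.

\smallskip\noindent\textbf{Case 2: $z$ is a palette vertex with $\chi(z)=v_k$.}
By (F1) and Observation~\ref{obs:range}(a), $z$ is sharp in its new position. Its value is $k$, unless $z=\ell_X$ and the value is the index of $v_X$. But $R$ is false, so $g$ maps the vertex pinned to $\ell_X$ to $u_X$. By (F3) this rules out the second possibility. As $z$ is adjacent to $u_{k+w}$, it still lies in gap $k$. The assignment is unchanged.

\smallskip\noindent\textbf{Case 3: $z=u_i$.}
Let $\xi$ be the new position, and keep the old sequence $(s_i)$ and the old maps $r_t$. By (F3), $u_{r_1(\xi)}$ lies in the range of $u_i$. So we may assume $r_1(\xi)=i$, which gives $s_{i-1}<\xi<s_{i+1}$.

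Let $y\in V$ be a palette vertex or marker lying in gap $i$ or gap $i-w$, at position $\eta$. In either case $y$ is adjacent to $u_i$. If $y$ lies in gap $i$, then
\[
\eta+2q\geq s_i+2q=s_{i+w}^1>s_{i+w-1}\geq s_{i+1}>\xi,
\]
so adjacency gives $\xi\leq\eta$. If $y$ lies in gap $i-w$, then $\eta<s_{i-w+1}\leq s_{i-1}<\xi$, so adjacency gives $\xi\geq\eta+2q$.

Both gaps contain palette vertices, so $s_{i-w}+2q\leq\xi\leq s_{i+w}-2q$. Hence replacing $s_i$ by $\xi$, periodically, leaves a regular sequence. The same inequalities show that every palette vertex of $V$ and every marker stays in its gap. So the colouring is regular and has the same assignment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Given $\Phi$ as in Lemma~\ref{lem:formula}, take the disjoint union of the graphs $G(\Phi,n,2)$ for even $n$ with $4\leq n\leq K$, and the graphs $G(\Phi,jw+1,w)$ for $2\leq j\leq\frac K2$ and $2\leq w\leq K$. It can be built in time polynomial in $K$ and the size of $\Phi$.

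A disjoint union of bipartite graphs is $(p,q)$-mixing exactly when each part is. In case (Y) the union is mixing throughout $(2,\infty)$ by Lemma~\ref{lem:yes}. For fixed $j$, the intervals of Lemma~\ref{lem:nointerval} with $2\leq w\leq K$ cover $[2j+\frac2K,2j+2)$. So in case (N) the union is nowhere mixing on $S_K$ by Lemmas~\ref{lem:noeven} and~\ref{lem:nointerval}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
In type II the palette has $2n+1$ vertices, and the number $\nu$ of network vertices does not depend on $n$. Let $n\geq6$ be the least even integer exceeding $\nu$. Then $G(\Phi,n,2)$ has at most $3n$ vertices. Its threshold is $2$ in case (Y) by Lemma~\ref{lem:yes}, and at least $n$ in case (N) by Lemma~\ref{lem:noeven}.
\end{proof}

\section{Conclusion}

On each side of $4$, the hardness of mixing extends from a single ratio to every set of ratios on which a bipartite graph can be nowhere mixing. Lemma~\ref{lem:yes} uses little about circular cliques. Step 1 can fail for a target $H$ only if $H\times K_2$ contains an induced subdivided claw, that is, $K_{1,3}$ with each edge subdivided once. So in case (Y) our graphs are $H$-mixing for every connected non-bipartite $H$ with no such subgraph in $H\times K_2$.

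Two questions remain open. First, we do not know whether the positive instances of Theorem~\ref{thm:low} can also be made mixing throughout $[4,\infty)$. Second, we have determined which sets are contained in the set of non-mixing ratios of a bipartite graph, but not which sets are equal to one. It would be interesting to describe the latter, and to decide whether every two of them are hard to distinguish.

\end{document}
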